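\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathscr C}
\newcommand{\B}{\mathscr B}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vv}{\varepsilon}
\newcommand{\gap}{\lambda_{\rm gap}}

\title{\bf A Necessary and Sufficient Condition for Hypercontractivity of
Functional Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For non-degenerate functional stochastic differential equations with additive or
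multiplicative noise, the segment semigroup is shown to be hypercontractive if and only if the
noiseless equation shrinks all large initial data by a fixed factor in a fixed time. The same
condition characterizes exponential convergence in entropy. When it holds, hypercontractivity
and compactness set in exactly when time exceeds the delay, and the exponential growth rate of
the hypercontractive exponent is identified. In particular, the condition of Bao, Wang and Yuan
is replaced by the optimal, delay-independent one, with the optimal rate. For additive noise we
obtain a bound of Nelson's form, shifted by the delay. An example shows that this bound, and the
log-Sobolev inequality, may fail for multiplicative noise.

\medskip
\noindent{\bf AMS subject classification:} 60H10, 34K50, 47D07.\\
\noindent{\bf Keywords:} Hypercontractivity, functional stochastic differential equation,
entropy, Harnack inequality, Talagrand inequality.
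\end{abstract}

\section{Introduction}

A Markov semigroup $P_t$ with invariant probability measure $\mu$ is called hypercontractive if
it is a contraction from $L^2(\mu)$ to $L^4(\mu)$ for large $t$. For symmetric semigroups this
property, which goes back to Nelson \cite{Nelson}, is characterized by the log-Sobolev inequality
\cite{Gross}. That characterization is not available for functional stochastic differential
equations (FSDEs), whose semigroups do not regularize before the delay has elapsed.

Bao, Wang and Yuan \cite{BWY} proved hypercontractivity for FSDEs with additive noise by means
of the dimension-free Harnack inequality of \cite{W97}. They assume that any two solutions
approach each other exponentially fast, through a condition which becomes more restrictive as
the delay grows. Conditions of this kind are also used in the later extensions to functional
SPDEs \cite{BWY2} and neutral equations \cite{BY}, and in the entropy estimates of \cite{HL}. For
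equations without memory, dissipativity at long distance is known to be sufficient: see
\cite[Corollary 2.3]{W16} for multiplicative noise, and \cite{MW,HKR,HKMR} for log-Sobolev
inequalities and kinetic equations. In this paper we give a condition on the drift which is both
necessary and sufficient. As far as we know, it is new even without memory.

\medskip
Fix $r_0\ge0$, and equip $\C=C([-r_0,0];\R^d)$ with the uniform norm $\|\cdot\|_\infty$. For a
path $X$ write $X_t(\theta)=X(t+\theta)$, $\theta\in[-r_0,0]$. We study the FSDE
\begin{equation}\label{E}
\dd X(t)=\{Z(X(t))+b(X_t)\}\dd t+\si(X(t))\dd B(t),\qquad X_0=\xi\in\C,
\end{equation}
driven by a $d$-dimensional Brownian motion $B$, under the following standing assumption.
\begin{enumerate}
\item[{\bf(A)}] $Z:\R^d\to\R^d$ is continuous and $\langle Z(x)-Z(y),x-y\rangle\le K|x-y|^2$ for
some $K\in\R$. The maps $b:\C\to\R^d$ and $\si:\R^d\to\R^d\otimes\R^d$ are Lipschitz, $\si$ is
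invertible, and $\si,\si^{-1}$ are bounded.
\end{enumerate}
This covers all equations considered in \cite{BWY}. By \cite{RS}, \eqref{E} has a unique global
strong solution $X^\xi$. Let $P_t^\xi$ be the law of $X_t^\xi$, and let
$P_tf(\xi)=\E f(X_t^\xi)$ for $f$ in the class $\B_b(\C)$ of bounded measurable functions.

Let $x^\xi$ solve the noiseless equation $x'(t)=Z(x(t))+b(x_t)$, $x_0=\xi$, and put
\[
\rho(t)=\limsup_{\|\xi\|_\infty\to\infty}\frac{\|x_t^\xi\|_\infty}{\|\xi\|_\infty},\qquad
\la_\infty=-\lim_{t\to\infty}\frac1t\log\rho(t)^2 .
\]
Gronwall's inequality gives $\|x_t^\xi-x_t^0\|_\infty\le\e^{Ct}\|\xi\|_\infty$. So
$\rho(t)\le\e^{Ct}$, and $\rho(t)$ is the infimum of all $r$ for which
$\|x_t^\xi\|_\infty-r\|\xi\|_\infty$ is bounded above. Hence $\rho$ is submultiplicative,
$\la_\infty\in(-\infty,\infty]$ exists, and $\la_\infty>0$ if and only if $\rho(t)<1$ for some
$t>0$.

There is at most one invariant probability measure $\mu$, see Lemma \ref{Lgen}. When it exists,
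$\|\cdot\|_p$ ($p<\infty$) is the norm of $L^p(\mu)$, $\|\cdot\|_{p\to q}$ is the operator norm
from $L^p(\mu)$ to $L^q(\mu)$, and $\Ent_\mu(f)=\mu(f\log f)-\mu(f)\log\mu(f)$. We write
$H(\nu|\mu)$ for the relative entropy and $\nu P_t=\int P_t^\xi\,\nu(\dd\xi)$. Our first main
result is the following characterization.

\begin{thm}\label{T1}
Under {\bf(A)} the following statements are equivalent, the existence of an invariant
probability measure $\mu$ being part of each of $(2)$--$(5)$.
\begin{enumerate}
\item[$(1)$] $\la_\infty>0$.
\item[$(2)$] $\|P_t\|_{p\to q}<\infty$ for some $t>0$ and some $1<p<q<\infty$.
\item[$(3)$] There are $\kappa>0$ and $m\ge1$ such that for all $t>r_0$ and $1<p\le q<\infty$,
\[
\|P_t\|_{p\to q}\le1\quad\text{whenever}\quad
\frac{q-1}{p-1}\le\exp\big[\kappa\min\{t-r_0,(t-r_0)^m\}\big].
\]
\item[$(4)$] There are $c,\alpha>0$ such that $\Ent_\mu(P_tf)\le c\e^{-\alpha t}\Ent_\mu(f)$ for
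all $t\ge0$ and $0\le f\in L^1(\mu)$.
\item[$(5)$] There are $c,\alpha>0$ such that $H(\nu P_t|\mu)\le c\e^{-\alpha t}H(\nu|\mu)$ for
all $t\ge0$ and all probability measures $\nu$ on $\C$.
\end{enumerate}
\end{thm}

The second main result describes $P_t$ near $t=r_0$ and near $t=\infty$. Let
\[
q(t)=\sup\{q\ge2:\|P_t\|_{2\to q}\le1\},\qquad
\vartheta(t)=\sup_{0<H(\nu|\mu)<\infty}\frac{H(\nu P_t|\mu)}{H(\nu|\mu)},
\]
and $\gap=-\lim_{t\to\infty}t^{-1}\log\|P_t-\mu\|_{2\to2}^2$. Let $W_2$ be the quadratic
Wasserstein distance induced by $\|\cdot\|_\infty$.

\begin{thm}\label{T2}
Assume {\bf(A)} and $\la_\infty>0$.
\begin{enumerate}
\item[$(1)$] $P_t$ is compact on $L^2(\mu)$ if and only if $t>r_0$. If $t\le r_0$, then
$\|P_t\|_{p\to q}=\infty$ for all $1<p<q<\infty$.
\item[$(2)$] $q(t)-2=O(t-r_0)$ as $t\downarrow r_0$. If $\si$ is constant, this order is attained:
there is $\kappa>0$ such that
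\begin{equation}\label{Nel}
\|P_t\|_{p\to q}\le1\quad\text{whenever}\quad t\ge r_0,\ \ 1<p\le q\le1+(p-1)\e^{\kappa(t-r_0)}.
\end{equation}
\item[$(3)$] $\gap>0$, and
\[
\lim_{t\to\infty}\frac1t\log q(t)=-\lim_{t\to\infty}\frac1t\log\vartheta(t)
=\min\{\la_\infty,\gap\}.
\]
\item[$(4)$] For every $\la<\min\{\la_\infty,\gap\}$ there is $C>0$ such that
\[
\|P_t^\xi-\mu\|_{var}^2\le2H(P_t^\xi|\mu)\le C(1+\|\xi\|_\infty^2)\e^{-\la t},
\qquad t\ge r_0+1,\ \xi\in\C.
\]
\item[$(5)$] There is $C>0$ such that $W_2(\nu,\mu)^2\le CH(\nu|\mu)$ for all probability
measures $\nu$ on $\C$.
\end{enumerate}
\end{thm}

\paragraph{Remark 1.1} (1) The number $\la_\infty$ does not involve $\si$. So, within the class
{\bf(A)}, hypercontractivity does not depend on the noise. In \cite{BWY}, compactness is proved
for large $t$ and disproved for $t\le r_0$; Theorem \ref{T2}(1) covers the remaining times.

(2) For multiplicative noise, \eqref{Nel} is false in general. In the Appendix we construct a
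smooth, uniformly elliptic and uniformly dissipative diffusion in $\R^2$ for which $m=1$ is
impossible in Theorem \ref{T1}(3). Its invariant measure satisfies no log-Sobolev inequality. Thus
the curvature condition in \cite[Theorem 2.2(1)]{W16}, under which that inequality is equivalent
to hypercontractivity, cannot be dropped. We do not determine the best value of $m$.

(3) Theorem \ref{T1} does not extend to noise coefficients with memory. If $d=1$, $r_0>0$ and the
noise is $g(X(t-r_0))\dd B(t)$ with $g>0$ strictly increasing, then $X_0$ can be reconstructed from
$X_{nr_0}$ through quadratic variations \cite{Sch}. This rules out statement (2) of that theorem.

\medskip
To compare with \cite{BWY}, let $\la_1,\la_2\ge0$ and consider the condition
\begin{equation}\label{two}
2\langle Z(\xi(0))+b(\xi)-Z(\eta(0))-b(\eta),\xi(0)-\eta(0)\rangle
\le\la_2\|\xi-\eta\|_\infty^2-\la_1|\xi(0)-\eta(0)|^2
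\end{equation}
for all $\xi,\eta\in\C$. Theorem 1.1 of \cite{BWY} assumes that $\si$ is constant and that
\eqref{two} holds with $\bar\la:=\sup_{s\in[0,\la_1]}(s-\la_2\e^{r_0s})>0$, which forces
$\la_2<\la_1$ and $\la_2r_0<1/\e$. It gives the rate $\bar\la$ for the squared $L^2$ and total
variation distances, and an unspecified rate in entropy. Let $\la_*$ be the unique real root of
\[
\la_*+\la_2\e^{r_0\la_*}=\la_1 .
\]
Then $\la_*>0$ if and only if $\la_1>\la_2$. Moreover $\la_*>\bar\la$ whenever
$\bar\la,\la_2,r_0>0$.

\begin{cor}\label{C1}
Assume {\bf(A)}.
\begin{enumerate}
\item[$(1)$] If $\la_1>\la_2$ and, for some $c\ge0$,
\begin{equation}\label{one}
2\langle Z(\xi(0))+b(\xi),\xi(0)\rangle\le c+\la_2\|\xi\|_\infty^2-\la_1|\xi(0)|^2,\qquad\xi\in\C,
\end{equation}
then $\la_\infty\ge\la_*>0$, so that all assertions in Theorems $\ref{T1}$ and $\ref{T2}$ hold.
\item[$(2)$] If $\si$ is constant and \eqref{two} holds with $\la_1>\la_2$, then
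$\la_\infty\ge\la_*$, and there is $C>0$ such that for $t\ge r_0+1$ we have
$q(t)\ge C^{-1}\e^{\la_*t}$ and
\begin{align*}
\|P_t-\mu\|_{2\to2}^2&\le C\e^{-\la_*t},&
\Ent_\mu(P_tf)&\le C\e^{-\la_*t}\Ent_\mu(f),\\
\vartheta(t)&\le C\e^{-\la_*t},&
\|P_t^\xi-P_t^\eta\|_{var}^2&\le C\e^{-\la_*t}\|\xi-\eta\|_\infty^2 .
\end{align*}
\item[$(3)$] For any $r_0,\la_1,\la_2\ge0$ there is a linear equation with constant $\si$ which
satisfies \eqref{two} and \eqref{one} and has the following property. If $\la_1\le\la_2$, it has no
invariant probability measure. If $\la_1>\la_2$, none of the five estimates in $(2)$ holds with a
rate larger than $\la_*$.
\end{enumerate}
\end{cor}

The criterion also settles the semi-linear model with a sublinear perturbation. Let $\mathbf n$
be a finite $\R^d\otimes\R^d$-valued signed measure on $[-r_0,0]$, let $b,\si$ be as in {\bf(A)},
and consider
\begin{equation}\label{SL}
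\dd X(t)=\Big\{\int_{-r_0}^0\mathbf n(\dd\theta)X(t+\theta)+b(X_t)\Big\}\dd t+\si(X(t))\dd B(t).
\end{equation}
Let $\la_0$ be the largest real part of a root of
$\det\big(zI-\int_{-r_0}^0\e^{z\theta}\mathbf n(\dd\theta)\big)=0$. Let $\Gamma$ be the fundamental
solution of the linear part, with $\Gamma(0)=I$ and $\Gamma=0$ on $[-r_0,0)$. Put
$k_\infty=\limsup_{\|\xi\|_\infty\to\infty}|b(\xi)|/\|\xi\|_\infty$.

\begin{cor}\label{C2}
For equation \eqref{SL} the following hold.
\begin{enumerate}
\item[$(1)$] If $k_\infty=0$, then $\la_\infty=-2\la_0$. So $P_t$ is hypercontractive if and only
if $\la_0<0$.
\item[$(2)$] If $\la_0<0$ and $k_\infty\int_0^\infty\|\Gamma(t)\|\dd t<1$, then $\la_\infty>0$.
\end{enumerate}
\end{cor}

Theorem 1.3 of \cite{BWY} requires ${\rm Lip}(b)\,c_k\e^{kr_0}<k$ for some $k>0$ with
$\|\Gamma(t)\|\le c_k\e^{-kt}$, which implies the condition in (2). As an example, let $d=1$,
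$r_0>0$, and let $b$ be bounded with an arbitrary Lipschitz constant. By (1), the semigroup of
\[
\dd X(t)=\{-aX(t-r_0)+b(X_t)\}\dd t+\si(X(t))\dd B(t)
\]
is hypercontractive if and only if $0<ar_0<\pi/2$, the classical stability range of the linear
part. Here \eqref{one} never holds with $\la_1>\la_2$.

\medskip
Theorem \ref{T1} is proved in Section 2. Its main new ingredient is Lemma \ref{Lkey}, which
carries hypercontractivity from a later time back to an earlier one. Theorem \ref{T2} and the
corollaries are proved in Section 3, and the Appendix contains the counterexample.

\section{Proof of Theorem \ref{T1}}

The letter $C$ denotes constants which may change from line to line. We set
\[
\Lambda=\sup_{x,y}\|\si(y)^{-1}\si(x)\|,\qquad p_0=\Lambda^2+1,\qquad t_1=r_0+1,\qquad
V(\xi)=1+\|\xi\|_\infty^2 .
\]
We use freely the dual formulas
\[
H(\nu|\pi)=\sup_{F\in\B_b(\C)}\{\nu(F)-\log\pi(\e^F)\},\qquad
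\log\pi(\e^F)=\sup_\nu\{\nu(F)-H(\nu|\pi)\}.
\]

A \emph{control} on $[0,t]$ is an $\R^d$-valued process $h$, progressively measurable for the
augmented filtration of $B$, with $[h]^2:=\E\int_0^t|h(s)|^2\dd s<\infty$. Let $X^{\xi,h}$ solve
\eqref{E} with $\dd B(s)+h(s)\dd s$ in place of $\dd B(s)$. Stopping when $\int_0^s|h|^2$ reaches
$n$, and using Girsanov's theorem and pathwise uniqueness, we see that this solution is unique and
is the image of $B+\int_0^\cdot h$ under the solution map of \eqref{E}. So the Bou\'e--Dupuis
formula \cite{BD} gives
\begin{equation}\label{BD}
\log P_t\e^F(\xi)=\sup_h\Big\{\E F(X_t^{\xi,h})-\frac12[h]^2\Big\},\qquad F\in\B_b(\C).
\end{equation}
See \cite{Lehec} for the use of this formula in proving functional inequalities.

Harnack inequalities for FSDEs with multiplicative noise are due to Wang and Yuan \cite{WY}. We
need a version whose exponent is purely quadratic, and derive it from \eqref{BD} and a coupling of
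the type introduced in \cite{W11}.

\begin{lem}\label{LH}
There is $C_0>0$ such that for all $p>\Lambda^2$, $t>r_0$, $\xi,\eta\in\C$ and
$0\le f\in\B_b(\C)$,
\[
(P_tf(\xi))^p\le P_tf^p(\eta)\,
\exp\Big[\frac{C_0\,p\,\|\xi-\eta\|_\infty^2}{(p-\Lambda^2)(1\wedge(t-r_0))}\Big].
\]
\end{lem}

\begin{proof}
Choose $K_1\ge0$ with
$2\langle Z(x)-Z(y),x-y\rangle+\|\si(x)-\si(y)\|_{HS}^2\le2K_1|x-y|^2$. Let $S=1\wedge(t-r_0)$ and
$\gamma(s)=K_1+(S-s)^{-1}$. Fix a control $h$, write $X=X^{\xi,h}$, and let $Y$ solve on $[0,S)$
\[
\dd Y(s)=\big\{Z(Y(s))+b(X_s)+\si(X(s))h(s)+\gamma(s)D(s)\big\}\dd s+\si(Y(s))\dd B(s),
\qquad Y_0=\eta,
\]
where $D=X-Y$. This is an SDE with random monotone coefficients, and it has a unique solution by
\cite[Theorem 3.1.1]{PR}. By It\^o's formula,
\[
\dd|D(s)|^2\le-\frac{2|D(s)|^2}{S-s}\dd s+\dd M(s),\qquad
\dd\langle M\rangle(s)\le C|D(s)|^4\dd s,
\]
for a local martingale $M$. Thus $|D|^2$ is a supermartingale and
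$\E|D(s)|^2\le|D(0)|^2(S-s)^2/S^2$. It follows that $D(s)\to0$ a.s.\ as $s\uparrow S$, and that
\begin{equation}\label{H1}
\E\int_0^S\gamma(s)^2|D(s)|^2\dd s\le\frac{(K_1+1)^2|D(0)|^2}{S}.
\end{equation}
After localization, the Burkholder--Davis--Gundy (BDG) inequality bounds $\E\sup M$ by
$\frac12\E\sup|D|^2+C\,\E\int_0^S|D|^2\dd s$. Hence
\begin{equation}\label{H2}
\E\sup_{0\le s<S}|D(s)|^2\le C|D(0)|^2 .
\end{equation}

Set $Y=X$ on $[S,t]$. Then $Y$ is continuous, $Y_s=X_s$ for $s\in[S+r_0,t]$, and $Y=X^{\eta,g}$
for
\[
g(s)=\si(Y(s))^{-1}\big\{\si(X(s))h(s)+b(X_s)-b(Y_s)+1_{[0,S)}(s)\gamma(s)D(s)\big\}.
\]
By \eqref{H1} and \eqref{H2}, $[g]\le\Lambda[h]+r$ with $r^2=2C_0\|\xi-\eta\|_\infty^2/S$, where
$C_0$ depends only on the coefficients and $r_0$. By the Cauchy--Schwarz inequality,
$[g]^2\le p[h]^2+pr^2/(p-\Lambda^2)$. Since $X_t=Y_t$, for $F\in\B_b(\C)$ we obtain
\[
p\Big\{\E F(X_t^{\xi,h})-\frac12[h]^2\Big\}
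\le\E\,pF(X_t^{\eta,g})-\frac12[g]^2+\frac{pr^2}{2(p-\Lambda^2)}.
\]
By \eqref{BD} this proves the lemma for $f=\e^F$. The general case follows by approximation.
\end{proof}

The next lemma collects finite-time transportation estimates. Part (1) is the dual form of
Talagrand's inequality, obtained in the manner of \cite{DGW}. Part (2) is a form of the
Hamilton--Jacobi hypercontractivity of \cite{BGL}.

\begin{lem}\label{LT}
There is $C_1>0$ such that the following hold for all $t>0$, with $\beta(t)=C_1t\e^{C_1t}$. In
$(1)$ and $(2)$, $u,v\in\B_b(\C)$ and $c>0$ satisfy
$u(\zeta)\le v(\eta)+c\|\zeta-\eta\|_\infty^2$ for all $\zeta,\eta\in\C$.
\begin{enumerate}
\item[$(1)$] $P_t\e^{ku}\le\e^{kP_tv}$ for $0<k\le1/(2c\beta(t))$. Moreover,
$W_2(\nu,P_t^\xi)^2\le2\beta(t)H(\nu|P_t^\xi)$ for all $\nu$ and $\xi$.
\item[$(2)$] If $\si$ is constant, then $P_t\e^{ku}\le(P_t\e^v)^k$ for $k=1+1/(2c\beta(t))$.
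\item[$(3)$] $P_t\e^{sF}\le\exp[sP_tF+\beta(t)s^2/2]$ for $s\in\R$ and bounded $1$-Lipschitz $F$.
\item[$(4)$] For every $T>0$ there is $\vv>0$ such that
$\sup_{t\le T,\,\xi\in\C}\E\exp[\vv\|X_t^\xi-x_t^\xi\|_\infty^2]<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For $D=X^{\xi,h}-X^\xi$, It\^o's formula gives
\[
\dd|D(s)|^2\le C\big\{\|D_s\|_\infty^2+|D(s)||h(s)|\big\}\dd s+\dd M(s),\qquad
\dd\langle M\rangle(s)\le C|D(s)|^4\dd s .
\]
We have $C\int_0^t|D||h|\dd s\le\frac14\sup_{[0,t]}|D|^2+C^2t\int_0^t|h|^2\dd s$. So the BDG and
Gronwall inequalities yield, for a suitable $C_1$,
\begin{equation}\label{T0}
\E\|X_t^{\xi,h}-X_t^{\xi,g}\|_\infty^2\le\beta(t)[h-g]^2
\end{equation}
with $g=0$. If $\si$ is constant, the same proof gives \eqref{T0} for every control $g$.

(1) By \eqref{T0}, $\E\,ku(X_t^{\xi,h})-\frac12[h]^2\le kP_tv(\xi)+(kc\beta(t)-\frac12)[h]^2$, and
\eqref{BD} gives the first claim. For $k=1$ and $c=1/(2\beta(t))$ it implies
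$\nu(u)-P_tv(\xi)\le H(\nu|P_t^\xi)$. The second claim follows by Kantorovich duality.

(2) Here $c\beta(t)=1/(2(k-1))$. By \eqref{T0} with $g=h/k$ and by \eqref{BD},
\[
\E u(X_t^{\xi,h})\le\E v(X_t^{\xi,h/k})+\frac{k-1}{2k^2}[h]^2
\le\log P_t\e^v(\xi)+\frac1{2k}[h]^2 .
\]
Multiply by $k$ and use \eqref{BD} again.

(3) This follows from \eqref{BD} and $s\E F(X_t^{\xi,h})\le sP_tF(\xi)+|s|\beta(t)^{1/2}[h]$.

(4) For $D=X^\xi-x^\xi$ we have $\dd|D|^2\le C(1+\|D_s\|_\infty^2)\dd s+\dd M$ with
$\dd\langle M\rangle\le C|D|^2\dd s$. So $\E\|D_t\|_\infty^2$ is bounded uniformly in $\xi$ and
$t\le T$. Apply (3) to $F=n\wedge\|\cdot-x_t^\xi\|_\infty$, integrate in $s$ against the centered
Gaussian law of variance $2\vv<1/\beta(T)$, and let $n\to\infty$.
\end{proof}

Together these two lemmas bound $P_s$ in terms of the semigroup at a \emph{later} time.

\begin{lem}\label{Lkey}
There is $\tau_0\in(0,1]$ such that for $s>r_0$, $\tau=\tau_0(1\wedge(s-r_0))$ and
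$0\le f\in\B_b(\C)$,
\begin{equation}\label{key}
P_\tau\big[(P_sf)^{2p_0}\big]\le\big(P_{s+\tau}f^{p_0}\big)^2 .
\end{equation}
If $\si$ is constant, then for every $T>0$ there is $c_T>0$ such that
\begin{equation}\label{key2}
P_T\big[(P_sf)^{2k}\big]\le\big(P_{s+T}f^2\big)^k,\qquad s\in(r_0,t_1],\quad k=1+c_T(s-r_0).
\end{equation}
\end{lem}

\begin{proof}
We may assume $\inf f>0$. By Lemma \ref{LH}, the functions $u=p_0\log P_sf$ and
$v=\log P_sf^{p_0}$ satisfy the hypothesis of Lemma \ref{LT} with $c=C_0p_0/(1\wedge(s-r_0))$.
Choose $\tau_0\le1$ with $4C_0p_0C_1\e^{C_1}\tau_0\le1$. Then $4c\beta(\tau)\le1$, so Lemma
\ref{LT}(1) and Jensen's inequality give $P_\tau\e^{2u}\le\e^{2P_\tau v}\le(P_\tau\e^v)^2$. This is
\eqref{key}. If $\si$ is constant then $p_0=2$, and Lemma \ref{LT}(2) gives \eqref{key2} with
$c_T=1/(4C_0\beta(T))$.
\end{proof}

The following facts are known in substance; see \cite{W17,Salez} for (3) and \cite{Wu,W17} for
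(4). We include the short proofs. Write $p'=p/(p-1)$.

\begin{lem}\label{Lgen}
Let $\mu$ be an invariant probability measure of $P_t$.
\begin{enumerate}
\item[$(1)$] $P_t^\xi$ is equivalent to $\mu$ for $t>r_0$, and $\mu$ is unique. There is $c_1>0$
such that $H(P_{t_1}^\xi|\mu)\le c_1V(\xi)$ and $(P_{t_1}f)^p\le\e^{c_1V}\mu(f^p)$ for all
$p\ge p_0$ and $f\ge0$.
\item[$(2)$] Let $1<p_1<q_1<\infty$ and $\delta=1/p_1-1/q_1$. Then
$\|P_t\|_{p\to q}\le\|P_t\|_{p_1\to q_1}$ whenever $1<p\le q\le1+(1+\delta)(p-1)$.
\item[$(3)$] If $1<p\le q<\infty$ and $\|P_t\|_{p\to q}\le1$, then
\[
\vartheta(t)\le\frac pq,\qquad\Ent_\mu(P_tf)\le\frac{q'}{p'}\Ent_\mu(f),\qquad
\|P_t-\mu\|_{2\to2}^2\le\frac{p-1}{q-1}.
\]
\item[$(4)$] If $t>r_0$ and $\|P_t\|_{p\to2}<\infty$ for some $p\in(1,2)$, then $P_t$ is compact on
$L^2(\mu)$ and $\|P_t-\mu\|_{2\to2}<1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{LH} the measures $P_t^\xi$, $\xi\in\C$, have the same null sets, and so does
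$\mu=\mu P_t$. If $\tilde\mu\ne\mu$ were another invariant probability measure, then
$(\mu-\tilde\mu)^\pm$ would be non-zero, invariant and mutually singular, which is impossible.
Next, integrate the inequality of Lemma \ref{LH}, for $t=t_1$ and $p=p_0$, over $\eta$ in a ball of
positive $\mu$-measure. This gives $(P_{t_1}f)^{p_0}\le\e^{c_1V}\mu(f^{p_0})$. By Jensen's
inequality, $(P_{t_1}f)^p\le(P_{t_1}f^{p/p_0})^{p_0}\le\e^{c_1V}\mu(f^p)$ and
$P_{t_1}F\le p_0\log P_{t_1}\e^{F/p_0}\le c_1V+\log\mu(\e^F)$.

(2) Note that $\|P_t\|_{p_1\to q_1}\ge1$. If $p\ge p_1$, Riesz--Thorin interpolation with the
$L^\infty$-contraction gives the bound for $q=pq_1/p_1$, and then
$\frac{q-1}{p-1}\ge\frac qp=1+q_1\delta$. If $p<p_1$, interpolation with the $L^1$-contraction gives
it for $q'=p'q_1'/p_1'$, and then $\frac{q-1}{p-1}\ge\frac{p'}{q'}=1+p_1'\delta$.

(3) For $F\in\B_b(\C)$,
\[
\nu(P_tF)\le\frac pq\,\nu\big(\log(P_t\e^{F/p})^q\big)
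\le\frac pq\big\{H(\nu|\mu)+\log\|P_t\e^{F/p}\|_q^q\big\}\le\frac pqH(\nu|\mu)+\log\mu(\e^F).
\]
This is the first estimate. The second is the same estimate for the adjoint $P_t^*$, which
satisfies $\|P_t^*\|_{q'\to p'}\le1$. For the third, expand $\|1+\vv P_tg\|_q\le\|1+\vv g\|_p$ to
second order in $\vv$, with $g$ bounded and $\mu(g)=0$.

(4) Since $P_t^\xi\ll\mu$, weak$^*$ sequential compactness and dominated convergence show that
$P_t$ maps bounded subsets of $L^\infty(\mu)$ to relatively compact subsets of $L^2(\mu)$. If
$\|f\|_2\le1$, then $\|P_t(f1_{\{|f|>n\}})\|_2\le\|P_t\|_{p\to2}\,n^{1-2/p}$. So $P_t$ is compact,
and $\|P_t-\mu\|_{2\to2}=\|P_tg\|_2$ for some $g$ with $\mu(g)=0$ and $\|g\|_2=1$. If this norm were
$1$, then $\mu(P_tg^2-(P_tg)^2)=0$. Hence $g$ would be $P_t^\xi$-a.s.\ constant for some $\xi$, and
so $\mu$-a.s.\ constant, a contradiction.
\end{proof}

\begin{lem}\label{Lexp}
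Let $0<\la<\la_\infty$. There are $\vv,C>0$ such that
\begin{equation}\label{exp}
\E\,\e^{\vv\|X_t^\xi\|_\infty^2}\le\exp\big[C(1+\e^{-\la t}\|\xi\|_\infty^2)\big],
\qquad t\ge0,\ \xi\in\C.
\end{equation}
Moreover, $P_t$ has an invariant probability measure $\mu$, and $\mu(\e^{\vv V})<\infty$.
\end{lem}

\begin{proof}
Choose $T>0$ with $\rho(T)^2<r:=\e^{-\la T}$. Then
\[
\|X_T^\xi\|_\infty^2\le r\|\xi\|_\infty^2+C\big(1+\|X_T^\xi-x_T^\xi\|_\infty^2\big).
\]
By Lemma \ref{LT}(4), for small $\vv_1>0$ the function $W=\exp[\vv_1\|\cdot\|_\infty^2]$ satisfies
$P_TW\le C_2W^r$ with some $C_2\ge1$. By Jensen's inequality and induction,
$P_{nT}W\le C_2^{1/(1-r)}W^{r^n}$. For $s\le T$ we have
$\|X_s^\xi\|_\infty^2\le C(V(\xi)+\|X_s^\xi-x_s^\xi\|_\infty^2)$, so
$P_s\exp[\vv\|\cdot\|_\infty^2]\le CW$ for small $\vv>0$. Writing $P_t=P_{nT}P_s$ gives \eqref{exp}.

By \eqref{exp}, $\|X_t^0\|_\infty\vee\|X_{t-r_0}^0\|_\infty$ is bounded in probability for
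$t\ge r_0$. The drift is bounded on bounded sets and $\si$ is bounded. So Kolmogorov's criterion,
applied to the martingale part on $[t-r_0,t]$, shows that $\{P_t^0\}_{t\ge r_0}$ is tight. Also,
$P_t$ is Feller, because the BDG and Gronwall inequalities give
$\E\|X_t^\xi-X_t^\eta\|_\infty^2\le C\e^{Ct}\|\xi-\eta\|_\infty^2$. The Krylov--Bogoliubov theorem
now provides $\mu$, and $\mu(\e^{\vv V})<\infty$ follows from \eqref{exp} by lower semicontinuity.
\end{proof}

When $\mu$ exists, let $N(t)$ be the largest $N\in[1,\infty]$ such that $\|P_t\|_{p\to q}\le1$ for
all $1<p\le q<\infty$ with $q-1\le N(p-1)$. Then $N(t+s)\ge N(t)N(s)$, so $N$ is non-decreasing and
\begin{equation}\label{N1}
\log N(t)\ge\frac t{2t_1}\log N(t_1),\qquad t\ge t_1 .
\end{equation}
By Lemma \ref{Lgen}(2),
\begin{equation}\label{N2}
\|P_t\|_{p\to q}\le1\quad\text{implies}\quad N(t)\ge1+\frac1p-\frac1q .
\end{equation}

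\begin{proof}[Proof of Theorem \ref{T1}]
(a) \emph{$(1)$ implies $(2)$.} Let $\la,\vv,\mu$ be as in Lemma \ref{Lexp}, and let
$p=p_0\vee(c_1/\vv)$. By Lemma \ref{Lgen}(1), $|P_{t_1}f|\le\e^{\vv V}\|f\|_p$. So \eqref{exp} gives
\begin{equation}\label{pt}
|P_{t+t_1}f|\le\exp\big[C(1+\e^{-\la t}V)\big]\|f\|_p,\qquad t\ge0 .
\end{equation}
Since $\mu(\e^{\vv V})<\infty$, we get $\|P_{t+t_1}\|_{p\to2p}<\infty$ for large $t$.

\medskip
(b) \emph{$(2)$ implies $(3)$.} We first treat large times, as in \cite{BWY,W17}. By Lemma
\ref{Lgen}(2) and the semigroup property, $\|P_{T_0}\|_{3/2\to4}<\infty$ for some $T_0>r_0$. By Lemma
\ref{Lgen}(4), $\|P_{T_0}-\mu\|_{2\to2}<1$. Hence, for a large multiple $T$ of $T_0$, we have
$\|P_Tg\|_4\le\frac12\|g\|_2$ whenever $\mu(g)=0$. For such $g$, $w=P_Tg$ and $r\in\R$, the
inequality $4|r||w|^3\le2r^2w^2+2w^4$ gives
\[
\mu\big((r+w)^4\big)\le r^4+8r^2\mu(w^2)+3\mu(w^4)\le(r^2+\|g\|_2^2)^2 .
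\]
Thus $\|P_T\|_{2\to4}\le1$. Put $\delta(s)=1\wedge(N(s)-1)$. By \eqref{N2}, $\delta(s)\ge\frac14$
for $s\ge T$.

We now go backwards in time. Let $s>r_0$ and $\tau=\tau_0(1\wedge(s-r_0))$. Put
$\delta=\delta(s+\tau)$ and $p=1+(1+\delta)^{-1}$, so that $\|P_{s+\tau}\|_{p\to2}\le1$. Integrating
\eqref{key} with respect to $\mu$, we obtain
\[
\|P_sf\|_{2p_0}^{2p_0}\le\|P_{s+\tau}f^{p_0}\|_2^2\le\|f^{p_0}\|_p^2=\|f\|_{pp_0}^{2p_0},
\qquad f\ge0 .
\]
Since $\frac1{pp_0}-\frac1{2p_0}=\frac{\delta}{2p_0(2+\delta)}$, \eqref{N2} yields
\begin{equation}\label{back}
\delta(s)\ge\frac{\delta(s+\tau)}{6p_0}.
\end{equation}
For $t\in(r_0,t_1]$ define $s_0=t$ and $s_{n+1}=s_n+\tau_0(1\wedge(s_n-r_0))$. The number $s_n-r_0$
is multiplied by $1+\tau_0$ at each step until it exceeds $1$, and afterwards it increases by
$\tau_0$. So $s_n\ge T$ for some $n\le C_3(1-\log(t-r_0))$, with $C_3\ge1$ independent of $t$. By
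\eqref{back},
\[
\log N(t)\ge\frac12\delta(t)\ge\frac18(6p_0)^{-C_3}(t-r_0)^m,\qquad m:=C_3\log(6p_0).
\]
Together with \eqref{N1}, this proves (3).

\medskip
(c) \emph{$(3)$ implies $(4)$.} For $t\ge t_1$, apply Lemma \ref{Lgen}(3) with $q=2$ and
$p=1+\e^{-\kappa(t-r_0)}$. For $t<t_1$, use $\Ent_\mu(P_tf)\le\Ent_\mu(f)$.

\medskip
(d) \emph{$(4)$ implies $(5)$.} Choose $n$ such that $\Ent_\mu(P_{n\tau_0}f)\le\frac12\Ent_\mu(f)$ for
all $f\ge0$. Let $\nu=f\mu$ be a probability measure with $\log f$ bounded, and put
\[
H_0=H(\nu|\mu),\qquad A(s)=H_0-\Ent_\mu(P_sf)\ge0,\qquad\Delta=H_0-H(\nu P_{t_1}|\mu)\ge0 .
\]
For $w,\log\phi\in\B_b(\C)$, the entropy inequality for the measures $P_\tau^\xi$ reads
\[
P_\tau(\phi w)\le P_\tau\phi\cdot\log P_\tau\e^w+P_\tau(\phi\log\phi)-P_\tau\phi\cdot\log P_\tau\phi .
\]
Taking $\phi=P_sf$ and integrating, we get
\begin{equation}\label{Y}
\mu(P_sf\cdot w)\le\mu\big(P_{s+\tau}f\cdot\log P_\tau\e^w\big)+A(s+\tau)-A(s),\qquad s,\tau\ge0 .
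\end{equation}
Let $F\in\B_b(\C)$ with $\mu(\e^F)=1$, and put $u_s=p_0\log P_{s+t_1}\e^{F/p_0}$. By Jensen's
inequality, and by \eqref{Y} with $(0,s)$ in place of $(s,\tau)$ and $w=u_0/p_0$,
\[
\nu(P_{t_1}F)\le\mu(fu_0)\le\mu(P_sf\cdot u_s)+p_0A(s).
\]
By \eqref{key}, $P_{\tau_0}\e^{2u_s}\le(P_{s+t_1+\tau_0}\e^F)^2$. So \eqref{Y} with $w=2u_s$ and
$\tau=\tau_0$ gives
\begin{align*}
\mu(P_sf\cdot u_s)&\le\mu\big(P_{s+\tau_0}f\cdot\log P_{s+t_1+\tau_0}\e^F\big)+\tfrac12A(s+\tau_0)\\
&\le\Ent_\mu(P_{s+\tau_0}f)+\tfrac12A(s+\tau_0)=H_0-\tfrac12A(s+\tau_0).
\end{align*}
Combining these estimates and taking the supremum over $F$, we arrive at
\[
A(s+\tau_0)\le2p_0A(s)+2\Delta,\qquad s\ge0 .
\]
Since $A(0)=0$, it follows that $\frac12H_0\le A(n\tau_0)\le2(2p_0)^n\Delta$, that is,
\[
H(\nu P_{t_1}|\mu)\le\Big(1-\frac1{4(2p_0)^n}\Big)H(\nu|\mu).
\]
This extends to all $\nu$ by truncating the density and using the lower semicontinuity of entropy.
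Iteration gives (5).

\medskip
(e) \emph{$(5)$ implies $(1)$.} We first show that $\mu$ has Gaussian tails. Choose $T$ with
$\vartheta(T)\le\frac12$. For $F\in\B_b(\C)$,
\[
\log\mu(\e^{2P_TF})=\sup_\nu\{2(\nu P_T)(F)-H(\nu|\mu)\}\le2\log\mu(\e^F).
\]
Let $F$ be bounded and $1$-Lipschitz, and put $\psi(s)=s^{-1}\log\mu(\e^{sF})$ for $s>0$. By
invariance and Lemma \ref{LT}(3),
\[
\psi(s)\le\tfrac12\beta(T)s+s^{-1}\log\mu(\e^{sP_TF})\le\tfrac12\beta(T)s+\psi(s/2).
\]
As $\psi(0+)=\mu(F)$, iterating this for $F$ and for $-F$ gives
\[
\log\mu(\e^{sF})\le s\mu(F)+\beta(T)s^2,\qquad s\in\R .
\]
Take $F=n\wedge\|\cdot\|_\infty$. The choice $s=-1$ shows that
$\mu(F)\le\beta(T)-\log\mu(\e^{-\|\cdot\|_\infty})$, uniformly in $n$. Integrating in $s$ as in Lemma
\ref{LT}(4), we obtain $\mu(\e^{\vv V})<\infty$ for some $\vv>0$.

By the entropy inequality and Lemma \ref{Lgen}(1),
\[
\vv\,\E V(X_{t+t_1}^\xi)\le\log\mu(\e^{\vv V})+H(P_{t_1}^\xi P_t|\mu)
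\le\log\mu(\e^{\vv V})+c_1\vartheta(t)V(\xi).
\]
By Lemma \ref{LT}(4), $\E\|X_{t+t_1}^\xi-x_{t+t_1}^\xi\|_\infty$ is bounded in $\xi$. Letting
$\|\xi\|_\infty\to\infty$, we conclude that
\begin{equation}\label{low}
\vv\rho(t+t_1)^2\le c_1\vartheta(t),\qquad t\ge0 .
\end{equation}
Since $\vartheta(t)\to0$, (1) follows.
\end{proof}

\section{Proofs of Theorem \ref{T2} and Corollaries \ref{C1} and \ref{C2}}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) For $t>r_0$, compactness follows from Theorem \ref{T1}(3) and Lemma \ref{Lgen}(4). For
$t\le r_0$ we argue as in \cite[Remark 1.1]{BWY}. Let $X$ be the stationary solution and $\mu_0$ the
common law of the $X(s)$, $s\ge-r_0$. The support of $\mu_0$ is infinite, since otherwise the
continuous process $X$ would be constant, whereas its quadratic variation is positive. For
$f(\xi)=g(\xi(-r_0))$ and $t\le r_0$ we have $P_tf(\xi)=g(\xi(t-r_0))$, and so
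$\|P_tf\|_q=\|f\|_q=\|g\|_{L^q(\mu_0)}$ for every $q$. The space $L^2(\mu_0)$ is
infinite-dimensional, and $\mu_0$ has sets of arbitrarily small positive measure. This proves (1).

\medskip
(b) Choose a function $g$, equal to a constant plus an element of $C_c^\infty(\R^d)$, with
$\mu_0(g)=0$ and $\mu_0(g^2)=1$. Let $f(\xi)=g(\xi(-r_0))$ and $\tilde f(\xi)=g(\xi(0))$. By It\^o's
formula and $\mu(V)<\infty$, for $t\ge r_0$,
\[
\|P_t-\mu\|_{2\to2}\ge\mu(\tilde fP_tf)=\E\big[g(X(0))g(X(t-r_0))\big]\ge1-C(t-r_0).
\]
By Lemma \ref{Lgen}(3), $q(t)-1\le\|P_t-\mu\|_{2\to2}^{-2}$. Hence $q(t)-2=O(t-r_0)$.

Now let $\si$ be constant, and fix $T$ with $N(T)\ge2$. For $s$ and $k$ as in \eqref{key2},
integration with respect to $\mu$ gives
\[
\|P_sf\|_{2k}^2\le\|P_{s+T}f^2\|_k\le\|f^2\|_{(k+1)/2}=\|f\|_{k+1}^2 .
\]
By \eqref{N2}, $N(s)\ge1+\frac{k-1}{2k(k+1)}\ge1+c(s-r_0)$ on $(r_0,t_1]$ for some $c>0$. With
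\eqref{N1} this gives \eqref{Nel}, and (2) is proved.

\medskip
(c) We turn to (3). By Lemma \ref{Lgen}(4), $\gap>0$. Taking $\nu=(1+\vv g)\mu$ with $g$ bounded,
$\mu(g)=0$ and $\vv\to0$ shows that $\vartheta(t)\ge\|P_t^*-\mu\|_{2\to2}^2=\|P_t-\mu\|_{2\to2}^2$. So
Lemma \ref{Lgen}(3) and \eqref{low} give
\begin{equation}\label{chain}
\frac2{q(t)}\ge\vartheta(t)\ge\max\big\{\|P_t-\mu\|_{2\to2}^2,\ C^{-1}\rho(t+t_1)^2\big\}.
\end{equation}
It remains to fix $0<\la<\min\{\la_\infty,\gap\}$ and prove that $q(t)\ge c\e^{\la t}$ for some $c>0$
and all large $t$.

By \eqref{pt} and Theorem \ref{T1}(3), there are $t_2,C_4>0$ such that
\begin{equation}\label{pt2}
|P_{s+t_2}f|^2\le\exp\big[C_4(1+\e^{-\la s}V)\big]\|f\|_2^2,\qquad s\ge0,\ f\in\B_b(\C).
\end{equation}
Let $g\in\B_b(\C)$ with $\mu(g)=0$, fix $t$ and $\xi$, and put $y=\e^{-\la t}V(\xi)$. If $y\ge1$, then
\eqref{pt2} gives $|P_{t+t_2}g(\xi)|^2\le\e^{2C_4y}\|g\|_2^2$. If $y<1$, apply \eqref{pt2} with
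$s=\la^{-1}\log V(\xi)\in[0,t)$ and $f=P_{t-s}g$. Since $\la<\gap$, we get
\[
|P_{t+t_2}g(\xi)|^2\le\e^{2C_4}\|P_{t-s}g\|_2^2\le C\e^{-\la(t-s)}\|g\|_2^2=Cy\|g\|_2^2 .
\]
Thus there is $C_5>0$ such that, with $\vv_t=C_5\e^{-\la t}$,
\begin{equation}\label{pt3}
|P_{t+t_2}g|^2\le(\e^{\vv_tV}-1)\|g\|_2^2,\qquad t\ge0,\ \mu(g)=0 .
\end{equation}

Choose $c_0>0$ with $c_0\mu(V\e^{c_0V/2})\le1$, and $T$ with $\|P_T-\mu\|_{2\to2}^2\le\frac12$. Let $t$
be so large that $q:=c_0/\vv_t\ge2$. Let $f=1+g\ge0$ be bounded with $\mu(g)=0$, and write
$\|g\|_2^2=2r$ and $w=P_{t+t_2+T}g$. Then $\mu(w)=0$, and \eqref{pt3} applied to $P_Tg$ gives
$w^2\le r(\e^{\vv_tV}-1)$. Consequently,
\[
w^2\le r\vv_tV\e^{\vv_tV},\qquad(1+|w|)^2\le(1+r)\e^{\vv_tV},
\]
the latter by the Cauchy--Schwarz inequality. By Taylor's formula,
$(1+w)^q\le1+qw+\frac{q^2}2w^2(1+|w|)^{q-2}$. Therefore
\begin{align*}
\mu\big((1+w)^q\big)&\le1+\frac q2\,r(1+r)^{\frac q2-1}\,q\vv_t\,\mu\big(V\e^{q\vv_tV/2}\big)\\
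&\le(1+r)^{\frac q2}+\frac q2\,r(1+r)^{\frac q2-1}\le(1+2r)^{\frac q2}=\|f\|_2^q,
\end{align*}
where the last inequality is the convexity of $x\mapsto x^{q/2}$. Hence
$q(t+t_2+T)\ge c_0C_5^{-1}\e^{\la t}$, and (3) is proved.

\medskip
(d) Assertion (4) follows from (3), Pinsker's inequality, and the bound
$H(P_t^\xi|\mu)\le\vartheta(t-t_1)c_1V(\xi)$ given by Lemma \ref{Lgen}(1).

\medskip
(e) Choose $T$ such that $\Ent_\mu(P_Tf)\le\frac14\Ent_\mu(f)$ for all $f\ge0$. For a probability
measure $\nu=f\mu$ of finite entropy, put $\hat\nu=(P_Tf)\mu$ and $\nu_1=\hat\nu P_T$. Then
$H(\nu_1|\mu)\le H(\hat\nu|\mu)\le\frac14H(\nu|\mu)$. Moreover, $\nu=\int\nu^\xi\,\hat\nu(\dd\xi)$ with
$\nu^\xi=fP_T^\xi/P_Tf(\xi)$. By the convexity of $W_2^2$ and Lemma \ref{LT}(1),
\begin{align*}
W_2(\nu,\nu_1)^2&\le2\beta(T)\int H(\nu^\xi|P_T^\xi)\,\hat\nu(\dd\xi)\\
&=2\beta(T)\{\Ent_\mu(f)-\Ent_\mu(P_Tf)\}\le2\beta(T)H(\nu|\mu).
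\end{align*}
Repeating the construction gives $\nu_0=\nu,\nu_1,\nu_2,\dots$ with
$H(\nu_n|\mu)\le4^{-n}H(\nu|\mu)$, so that $\nu_n\to\mu$ in total variation. By lower semicontinuity,
\[
W_2(\nu,\mu)\le\sum_{n\ge0}W_2(\nu_n,\nu_{n+1})\le2\sqrt{2\beta(T)H(\nu|\mu)}.
\]
This proves (5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We use Halanay's inequality \cite{Halanay} in the following form. If $\la_1>\la_2$, $c\ge0$, and a
continuous function $y\ge0$ satisfies $y'(t)\le c+\la_2\sup_{[t-r_0,t]}y-\la_1y(t)$ for $t>0$, then
\begin{equation}\label{Hal}
y(t)\le z(t):=\frac c{\la_1-\la_2}+\e^{-\la_*t}\sup_{[-r_0,0]}y,\qquad t\ge-r_0 .
\end{equation}
Indeed, $z$ satisfies the corresponding equation. So at a first time when $y=z+\vv$, with $\vv>0$, we
would have $y'\le z'-(\la_1-\la_2)\vv$, which is impossible.

(1) Apply \eqref{Hal} to $y=|x^\xi|^2$ to get $\rho(t)^2\le\e^{\la_*(r_0-t)}$.

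(2) Since $\si$ is constant, \eqref{Hal} applies with $c=0$ to $|X^\xi-X^\eta|^2$, and gives
\[
\|X_t^\xi-X_t^\eta\|_\infty^2\le\e^{\la_*(r_0-t)}\|\xi-\eta\|_\infty^2 .
\]
The same holds for the noiseless equation, so $\la_\infty\ge\la_*$. Apply Lemma \ref{LH} to $P_{t_1}$
at the points $X_{t-t_1}^\xi$ and $X_{t-t_1}^\eta$, take $p$-th roots and expectations, and use
Jensen's inequality. This yields
\begin{equation}\label{H3}
(P_tf(\xi))^p\le P_tf^p(\eta)\exp\Big[\frac{Cp}{p-1}\e^{-\la_*t}\|\xi-\eta\|_\infty^2\Big],
\qquad p>1,\ t\ge t_1,\ f\ge0 .
\end{equation}
Let $\log f$ be bounded, $u=p\log P_tf$ and $v=\log P_tf^p$. By \eqref{H3} and Theorem \ref{T2}(5),
for every $\nu$,
\[
\nu(u)\le\mu(v)+\frac{Cp}{p-1}\e^{-\la_*t}W_2(\nu,\mu)^2
\le\log\mu(f^p)+\frac{C_6\,p}{p-1}\e^{-\la_*t}H(\nu|\mu).
\]
Multiply by $q/p$, subtract $H(\nu|\mu)$ and take the supremum over $\nu$. We obtain
\[
\|P_t\|_{p\to q}\le1\quad\text{whenever}\quad1\le q\le C_6^{-1}(p-1)\e^{\la_*t},\ \ t\ge t_1 .
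\]
The choice $p=2$ and \eqref{chain} give the estimates on $q(t)$, $\vartheta(t)$ and
$\|P_t-\mu\|_{2\to2}$. The choice $q=2$, $p=1+2C_6\e^{-\la_*t}$ and Lemma \ref{Lgen}(3) give the
estimate on $\Ent_\mu(P_tf)$. These four estimates are trivial on bounded time intervals, so only
large $t$ matters here. Finally, \eqref{H3} with $p=2$ and $f=\e^{F/2}$ implies, by Jensen's
inequality, that $H(P_t^\xi|P_t^\eta)\le2C\e^{-\la_*t}\|\xi-\eta\|_\infty^2$. Pinsker's inequality
gives the last estimate.

(3) Let $a_1=\frac12(\la_1+\la_2\e^{\la_*r_0})$ and $a_2=\la_2\e^{\la_*r_0/2}$, and consider on $\R$
\[
\dd X(t)=\{-a_1X(t)+a_2X(t-r_0)\}\dd t+\dd B(t).
\]
Since $2a_2xy\le\la_2y^2+\la_2\e^{\la_*r_0}x^2$, both \eqref{two} and \eqref{one} hold. For
\[
f(\xi)=\xi(0)+a_2\int_{-r_0}^0\e^{\la_*(\theta+r_0)/2}\xi(\theta)\dd\theta,
\]
the identity $-a_1+a_2\e^{\la_*r_0/2}=-\la_*/2$ gives
$\dd f(X_t)=-\frac12\la_*f(X_t)\dd t+\dd B(t)$. If $\la_1\le\la_2$, then $\la_*\le0$, and this process
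has no stationary law. If $\la_1>\la_2$, then $f\in L^2(\mu)$ is non-zero and
$P_tf=\e^{-\la_*t/2}f$, so $\|P_t-\mu\|_{2\to2}^2\ge\e^{-\la_*t}$. By \eqref{chain}, and by expanding
$\Ent_\mu$ around the constant $1$, the rate is optimal in the first four estimates. It is optimal in
the last one because $f(X_t^\xi)$ and $f(X_t^\eta)$ are Gaussian, with a common variance at most
$1/\la_*$ and with means differing by $\e^{-\la_*t/2}f(\xi-\eta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $y^\xi$ solve the linear equation obtained from \eqref{SL} by deleting $b$ and the noise, and put
$S_t\xi=y_t^\xi$. By \cite[Chapters 6 and 7]{HV}, $t^{-1}\log\|S_t\|\to\la_0$, we have
$\|\Gamma(t)\|=O(\e^{\la t})$ for every $\la>\la_0$, and
\[
x^\xi(t)=y^\xi(t)+\int_0^t\Gamma(t-s)b(x_s^\xi)\dd s,\qquad t\ge0 .
\]

(1) For fixed $t$ we have $\sup_{s\le t}\|x_s^\xi\|_\infty=O(1+\|\xi\|_\infty)$. So $k_\infty=0$ implies
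$\|x_t^\xi-S_t\xi\|_\infty=o(\|\xi\|_\infty)$, and $\rho(t)=\|S_t\|$.

(2) Choose $k>k_\infty$ and $\alpha\in(0,-\la_0)$ with
$r:=k\e^{\alpha r_0}\int_0^\infty\e^{\alpha t}\|\Gamma(t)\|\dd t<1$. Since
$|b|\le C+k\|\cdot\|_\infty$, the function $M(t)=\sup_{-r_0\le s\le t}\e^{\alpha s}|x^\xi(s)|$ satisfies
$M(t)\le C(\|\xi\|_\infty+\e^{\alpha t})+rM(t)$. Hence $\rho(t)\le C\e^{-\alpha t}$.
\end{proof}

\section{Appendix}

We show that \eqref{Nel} may fail for multiplicative noise. The idea is to keep the drift close to
$-x$ while the invariant density becomes nearly flat at a sequence of distant points.

\begin{prp}\label{PP}
Let $d=2$, $b=0$ and $r_0\ge0$. There are smooth $Z$ and $\si=\sqrt a\,I$ satisfying {\bf(A)}, with
$a\in C_b^2(\R^2)$ and
\begin{equation}\label{dis}
2\langle Z(x)-Z(y),x-y\rangle+\|\si(x)-\si(y)\|_{HS}^2\le-|x-y|^2,
\end{equation}
such that the invariant probability measure $\pi$ of $X(t)$ satisfies
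\begin{equation}\label{LS}
\Ent_\pi(g^2)\le C\pi(a|\nabla g|^2),\qquad0\le g\in C_c^\infty(\R^2),
\end{equation}
for no constant $C$. For this equation $\la_\infty>0$, but $q(t)-2=o(t-r_0)$ as $t\downarrow r_0$.
\end{prp}

\begin{proof}
(a) \emph{A local model.} Write $x=\e^s(\cos\phi,\sin\phi)$ near $e_1=(1,0)$. Then
$\langle x,\nabla F\rangle=F_s$ and $|\nabla F|^2=\e^{-2s}(F_s^2+F_\phi^2)$, where the subscripts
$s,\phi$ denote partial derivatives. Let $\ell=1/10$ and $0<\delta\le\ell$, and define
\[
\varrho=(s^4+\phi^2+\delta^4)^{1/4},\qquad G=s\varrho^2+\phi\varrho .
\]
With $u=s/\varrho$ and $v=\phi/\varrho^2$ we have $u^4+v^2\le1$ and
\[
G_s=\varrho^2(1+2u^4+u^3v),\qquad G_\phi=\varrho(1+uv+v^2/2).
\]
Since $|u^3v|\le u^2|v|\le\frac12$ and $uv+v^2/2\ge-u^2/2$, it follows that
\begin{equation}\label{G}
\tfrac12\varrho^2\le G_s\le4\varrho^2,\qquad\tfrac12\varrho\le G_\phi\le4\varrho .
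\end{equation}
Let $\chi_0$ be smooth, even, non-increasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Put $\chi=\chi_0(s/\ell)\chi_0(\phi/\ell^2)$ and
$Q_i=\{|s|\le i\ell,\ |\phi|\le i\ell^2\}$ for $i=1,2$, and define
\[
J=(1-\chi)|x|^2+\chi(1+G).
\]
This function is smooth on $\R^2$ and equals $|x|^2$ outside $Q_2\subset\{\frac12<|x|<2\}$. On $Q_2$ we
have $\varrho\le3\ell$ and $|G|\le2\varrho^3<\ell$. In particular $J\ge|x|^2/2$ everywhere. Where
$\chi_s\ne0$ we have $|\e^{2s}-1|\ge|s|\ge\ell$, so $\chi_s$ and $1+G-\e^{2s}$ both have the sign of
$-s$. Hence
\[
J_s=2(1-\chi)\e^{2s}+\chi G_s+\chi_s(1+G-\e^{2s})\ge\ell^2/2\qquad\text{on }Q_2\setminus Q_1,
\]
because $\varrho\ge\ell$ there. Also, $|\nabla J|$ is bounded on $Q_2$ uniformly in $\delta$. On $Q_1$,
by \eqref{G}, both $J_s$ and $|\nabla J|^2$ are comparable to $\varrho^2$. With
$\nabla^\perp=(-\partial_2,\partial_1)$, set
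\[
a^\delta=\frac{2\langle x,\nabla J\rangle}{|\nabla J|^2},\qquad
j^\delta=\frac{\langle x,\nabla^\perp J\rangle}{|\nabla J|^2}.
\]
These functions equal $1$ and $0$ outside $Q_2$, and we give them these values at the origin too. So
they are smooth, and for a constant $L$ \emph{independent of $\delta$},
\begin{equation}\label{loc}
L^{-1}\le a^\delta\le L,\qquad x=\tfrac12a^\delta\nabla J+j^\delta\nabla^\perp J,\qquad
|\nabla J(e_1)|^2=\delta^4+\delta^2\le2\delta^2 .
\end{equation}

\medskip
(b) \emph{The equation.} Let $\delta_n=\ell/n$, and let $J^{(n)}$ be the function $J$ for
$\delta=\delta_n$. Take radii with $R_1\ge4$ and $R_{n+1}>4R_n$. On $\{R_n/2<|x|<2R_n\}$ put
\[
U(x)=R_n^2J^{(n)}(x/R_n),\qquad a(x)=a^{\delta_n}(x/R_n),\qquad j(x)=j^{\delta_n}(x/R_n).
\]
Elsewhere put $U=|x|^2$, $a=1$ and $j=0$. Define
\[
Z(x)=-x+\tfrac12\nabla a(x)+\nabla^\perp j(x),\qquad\si=\sqrt a\,I .
\]
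The first and second derivatives of $a$ and $j$ are as small as we wish when the $R_n$ are large. We
choose the $R_n$ so large that $a\in C_b^2$, the map $x\mapsto Z(x)+x$ is $\frac14$-Lipschitz, $\sqrt a$
is $\frac12$-Lipschitz, and
\begin{equation}\label{flat}
|\nabla U(x)|\le2\delta_nR_n\qquad\text{for }|x-R_ne_1|\le1 .
\end{equation}
The last requirement can be met by \eqref{loc} and the continuity of $\nabla J^{(n)}$. Then {\bf(A)}
and \eqref{dis} hold, and $\la_\infty>0$ by Corollary \ref{C1}(1).

By \eqref{loc}, $x=\frac12a\nabla U+j\nabla^\perp U$ on $\R^2$. So
$Z\e^{-U}=\frac12\nabla(a\e^{-U})+\nabla^\perp(j\e^{-U})$, and therefore
\[
\tfrac12\Delta(a\e^{-U})-{\rm div}(Z\e^{-U})=0 .
\]
Thus $\pi=z^{-1}\e^{-U}\dd x$, where $z=\int\e^{-U}\dd x<\infty$, solves the stationary Fokker--Planck
equation. As the SDE is well posed, $\pi$ is invariant by \cite{Ech}.

\medskip
(c) \emph{Failure of \eqref{LS}.} Let $\psi\ge0$ be smooth and supported in the unit ball, with
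$\int\psi^2\dd x=1$. Put $g_n=\psi(\cdot-R_ne_1)\e^{U/2}$. Since $U\ge|x|^2/2$, and by \eqref{flat},
\[
z\,\Ent_\pi(g_n^2)\ge\tfrac14R_n^2+\int\psi^2\log\psi^2\,\dd x+\log z,\qquad
z\,\pi(a|\nabla g_n|^2)\le C(1+\delta_n^2R_n^2).
\]
As $\delta_n\to0$ and $R_n\to\infty$, \eqref{LS} fails for every $C$.

\medskip
(d) Finally, we use Gross's differentiation argument \cite{Gross}. Suppose that
$q(r_0+s)\ge2+\kappa s$ for some $\kappa>0$ along a sequence $s\downarrow0$. Let $\bar P_s$ be the
semigroup of $X(s)$ on $\R^2$. For $f(\xi)=g(\xi(-r_0))$ we have $P_{r_0+s}f(\xi)=\bar P_sg(\xi(0))$.
Hence $\|\bar P_sg\|_{L^{2+\kappa s}(\pi)}\le\|g\|_{L^2(\pi)}$ along this sequence. Take $g=\vv+g_0$ with
$\vv>0$ and $0\le g_0\in C_c^\infty(\R^2)$. Then the left side is differentiable at $s=0$, where equality
holds, so its derivative is non-positive. This reads
\[
\frac\kappa4\Ent_\pi(g^2)\le\frac12\pi(a|\nabla g|^2).
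\]
Letting $\vv\to0$ gives \eqref{LS}, which contradicts (c). So $q(t)-2=o(t-r_0)$.
\end{proof}

\end{document}
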